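\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{repinner}{\repname}
\newcommand{\repname}{}
\newenvironment{reptheorem}[1]
  {\renewcommand{\repname}{Theorem~\ref{#1}}\begin{repinner}}
  {\end{repinner}}

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\keywords{linear programming, pivot rules, monotone paths, Upper Bound Theorem,
Lawrence oriented matroids}
\subjclass[2020]{90C05, 52B05, 52B12, 52C40}

\begin{document}

\title{Particles on a line and the monotone upper bound problem}
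\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Upper Bound Theorem limits the number of vertices that the simplex
algorithm can visit. Klee's monotone upper bound problem asks how close a
monotone path can come to this limit. We show that the limit is asymptotically
attained in every fixed dimension and for every fixed corank. Previously this
was known only in dimension at most four and for corank at most two. More
generally, for all $n>d$ there is a simple $d$-polytope with at most $n$ facets
and a monotone path whose number of vertices is within a factor
$\exp(O(m^2/n))$ of the upper bound, where $m=\min(d,n-d)$. The linear programs
are explicit, and the paths are described by the motion of particles on a line.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a linear program
\[
    \text{maximize } \langle c,x\rangle \qquad \text{subject to } \quad
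    \langle a_i,x\rangle \le b_i \quad \text{ for } i=1,\dots,n
\]
in $d$ variables whose feasible region $P$ is a simple $d$-polytope. The simplex
algorithm walks along edges of $P$ and strictly increases the objective function
in every step. Such a walk is a \Def{monotone path}, and the pivot rule decides
which one is taken. Black, L\"utjeharms, and Sanyal~\cite{BLS} showed that the
max-slope pivot rules of~\cite{PivPoly} have a rich structure even on simplices
and their products, and they described this structure by particles on a line.
We use particles on a line to study the worst case over all polytopes: how many
vertices can a pivot rule visit?

Let $M(d,n)$ be the largest number of vertices on a monotone path of a simple
$d$-polytope with at most $n$ facets. By McMullen's Upper Bound
Theorem~\cite{McMullen}, such a polytope has at most
\[
    U(d,n) \ := \ \binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor} +
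    \binom{n-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1}
\]
vertices, so $M(d,n)\le U(d,n)$. The \Def{monotone upper bound problem} goes
back to Klee~\cite{Klee} and asks whether, and to what extent, this inequality
is tight. Equality holds for $d\le 3$, for $d=4$ by a construction of
Pfeifle~\cite{Pfeifle}, and for \Def{corank} $n-d\le 2$ by work of G\"artner,
Solymosi, Tschirschnitz, Valtr, and Welzl~\cite{GSTVW}. It does not hold in
general: Pfeifle and Ziegler~\cite{PZ} proved that $M(6,9)<U(6,9)=30$.

Klee and Minty~\cite{KM} showed that $M(d,n)$ has order
$n^{\lfloor d/2\rfloor}$ for fixed $d$. Their method was developed into the
theory of deformed products by Amenta and Ziegler~\cite{AZ}. However, a product
of $k$ polygons with $n$ facets has at most $(n/k)^k$ vertices, whereas
$U(2k,n)\sim n^k/k!$. Deformed products of polygons therefore miss the upper
bound by a factor that is exponential in the dimension. Likewise, products of
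simplices miss it by a factor that is exponential in the corank. We show that
neither loss is necessary.

\begin{reptheorem}{thm:main}
    There is an absolute constant $C$ such that for all $n>d\ge1$ and
    $m=\min(d,n-d)$
    \[
        e^{-Cm^2/n}\,U(d,n) \ \le \ M(d,n) \ \le \ U(d,n)\,.
    \]
    In particular, $M(d,n)/U(d,n)\to1$ as $n\to\infty$ if $d$ is fixed, if $n-d$
    is fixed, and more generally if $m=o(\sqrt n)$.
\end{reptheorem}

By the example of Pfeifle and Ziegler, the asymptotic equality cannot be
replaced by an identity for all $d$ and $n$. The theorem follows from two
constructions. The first one is designed for small dimension.

\begin{reptheorem}{thm:dim}
    Let $d\ge2$ and $n>2d$. Put $\delta=1$ if $d$ is even and $\delta=2$ if $d$
    is odd. Then
    \[
        M(d,n) \ \ge \ \delta\binom{n-2d+2}{\lfloor d/2\rfloor}\,.
    \]
\end{reptheorem}

For $n\ge 3d$, the right-hand side is at least $U(d,n-3\lfloor d/2\rfloor+1)$.
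So at the price of fewer than $3d/2$ additional facets, a monotone path can be
as long as any polytope has vertices. The second construction is designed for
small corank.

\begin{reptheorem}{thm:corank}
    Let $r\ge2$ and $n\ge16r$. Then
    \[
        M(n-r,n) \ \ge \ 2\cdot4^r\binom{\lfloor n/8\rfloor-r}{r}\,.
    \]
\end{reptheorem}

A long path on a deformed product is a system of nested loops, each with its
own set of facets. To reach the upper bound, all loops must share the same
facets. We think of the facets as sites on a line and of the loops as particles
that move on these sites without overtaking each other. Each particle sees the
sites through its own two-coloring. It travels to the right along one color and
returns along the other. In the first construction, the colorings are chosen so
that every step of a particle reverses the direction of the next particle. In
the second, a step is made by shifting a whole row of particles, which costs a
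single pivot.

Several ingredients come from earlier work. The nested loops with reversals are
the idea of Klee and Minty~\cite{KM}, and letting a single facet contribute to
two loops is at the heart of Pfeifle's four-dimensional
construction~\cite{Pfeifle}. Our constraint matrices realize Lawrence oriented
matroids~\cite{LW,RA}. Their feasible bases are read off from a sign array, much
as for the signed cyclic cones of Allamigeon, Gaubert, and Katz~\cite{AGK}.
Having free signs in every second column, as in our first array, is reminiscent
of Padrol's Gale sewing~\cite{Padrol}. What is new is the choice of the arrays
and the paths.

Our results have two limitations. They do not determine the exponential growth
rate of $M(d,n)$ when $d$ and $n-d$ are comparable, and we do not claim that the
paths are followed by one of the classical pivot rules. Note also that we study
\emph{longest} paths. Shortest paths are the subject of the Hirsch problem; see
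\cite{CW} for a recent account, including the reported disproof of the
polynomial Hirsch conjecture.

In Section~\ref{sec:signs} we describe the vertices and the edge orientations
of linear programs that come from sign arrays. We prove Theorem~\ref{thm:dim} in
Section~\ref{sec:dim} and Theorem~\ref{thm:corank} in Section~\ref{sec:corank}.
In Section~\ref{sec:general} we derive Theorem~\ref{thm:main} and compare our
paths with those of the shadow vertex rule.

\section{Linear programs from sign arrays}\label{sec:signs}

Let $S$ be a finite set of consecutive integers, whose elements we call
\Def{sites}, and let $D\ge1$. A \Def{sign array} is a map
$\sigma:S\times\{0,1,\dots,D\}\to\{-1,+1\}$. We put $T:=(D+1)!$ and consider the
matrix $A$ with entries
\[
    A_{ij} \ := \ \sigma(i,j)\,T^{ij}\,.
\]
The following fact is standard.

\begin{lem}\label{lem:minor}
    The minor of $A$ with rows $i_1<\dots<i_h$ and columns $j_1<\dots<j_h$ is
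    nonzero and has sign $\prod_{u}\sigma(i_u,j_u)$.
\end{lem}
\begin{proof}
    By the rearrangement inequality, the exponent of $T$ in the diagonal term of
    the Leibniz expansion exceeds the exponent in every other term by at least
    one. There are fewer than $T$ other terms.
\end{proof}

Write $A_i:=(A_{i1},\dots,A_{iD})$ for the $i$-th row without its $0$-th entry.
For a set of sites $I=\{i_1<\dots<i_D\}$, let $A_I$ be the square matrix with
rows $A_{i_1},\dots,A_{i_D}$, and let $A_{I,0}$ be the column
$(A_{i_10},\dots,A_{i_D0})^t$. We say that a site $i\notin I$ lies in
\Def{gap} $j$ if exactly $j$ elements of $I$ are smaller than $i$. Define
\begin{equation}\label{eqn:signs}
    \eps_j \ := \ \prod_{u=1}^{j}\bigl(-\sigma(i_u,u-1)\,\sigma(i_u,u)\bigr)
    \qquad\text{and}\qquad
    \pi_j \ := \ \prod_{u=1}^{j-1}\bigl(-\sigma(i_u,u)\,\sigma(i_u,u+1)\bigr)\,.
\end{equation}
Thus $\eps_0=\pi_1=1$.

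\begin{lem}\label{lem:signs}
    Let $I=\{i_1<\dots<i_D\}\subseteq S$.
    \begin{enumerate}
        \item[\rm(a)] If $i$ lies in gap $j$, then $A_{i0}-A_iA_I^{-1}A_{I,0}$
            is nonzero and has sign $\eps_j\,\sigma(i,j)$.
        \item[\rm(b)] The entry $(A_I^{-1})_{1j}$ is nonzero and has sign
            $\pi_j\,\sigma(i_j,j)$.
    \end{enumerate}
\end{lem}
\begin{proof}
    By Lemma~\ref{lem:minor}, $\det A_I$ has sign $\prod_u\sigma(i_u,u)$. The
    number in (a) is a Schur complement. Its product with $\det A_I$ is the
    determinant of $A$ on the rows $i,i_1,\dots,i_D$, in this order. After
    sorting the rows, we find that this determinant has sign
    \[
        (-1)^j\prod_{u\le j}\sigma(i_u,u-1)\cdot\sigma(i,j)\cdot
        \prod_{u>j}\sigma(i_u,u)\,.
    \]
    The product of the number in (b) with $\det A_I$ is a cofactor, which has
    sign
    \[
        (-1)^{j-1}\prod_{u<j}\sigma(i_u,u+1)\prod_{u>j}\sigma(i_u,u)\,.
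    \]
    Dividing by the sign of $\det A_I$ gives both claims.
\end{proof}

A sign array gives rise to two linear programs. The first is in inequality
form:
\[
    \text{maximize } x_1 \quad\text{ over }\quad
    Q(\sigma) \ := \ \{x\in\R^D : A_{i0}+A_ix\ge0 \text{ for all } i\in S\}\,.
\]
We identify a vertex of $Q(\sigma)$ with the set of sites whose inequalities
are tight there.

\begin{cor}\label{cor:primal}
    Every vertex of $Q(\sigma)$ consists of exactly $D$ sites. A set
    $I=\{i_1<\dots<i_D\}$ is a vertex if and only if $\sigma(i,j)=\eps_j$ for all
    $j$ and all sites $i$ in gap $j$. If a vertex $I'$ arises from the vertex $I$
    by exchanging $i_j$ for another site, then $I$ and $I'$ are adjacent, and the
    edge from $I$ to $I'$ is improving if and only if $\pi_j\,\sigma(i_j,j)=1$.
\end{cor}
\begin{proof}
    The inequalities in $I$ are tight at the single point $x=-A_I^{-1}A_{I,0}$,
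    and Lemma~\ref{lem:signs}(a) gives the signs of the other slacks at $x$. The
    vertices $I$ and $I'$ share $D-1$ independent tight inequalities, and the
    direction from $I$ to $I'$ is a positive multiple of the $j$-th column of
    $A_I^{-1}$. Now apply Lemma~\ref{lem:signs}(b).
\end{proof}

The polyhedron $Q(\sigma)$ may be unbounded. If it has a vertex, then the sum of
the $D$ slacks that vanish there has bounded sublevel sets on $Q(\sigma)$.
Bounding this sum by a large constant gives a simple $D$-polytope with at most
$|S|+1$ facets that retains all vertices and bounded edges. Hence every monotone
path on $Q(\sigma)$ has at most $M(D,|S|+1)$ vertices.

The second linear program is in equality form:
\[
    \text{maximize } \sum_{i\in S}A_{i0}\,y_i \quad\text{ over }\quad
    R(\sigma) \ := \ \Bigl\{y\in\R^S_{\ge0} : \sum_{i\in S}y_iA_i=(1,0,\dots,0)\Bigr\}\,.
\]
We assume here that $\sigma(i,1)=1$ for all $i$, which makes $R(\sigma)$
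bounded. We identify a vertex of $R(\sigma)$ with its support.

\begin{cor}\label{cor:dual}
    Every vertex of $R(\sigma)$ consists of exactly $D$ sites. A set
    $I=\{i_1<\dots<i_D\}$ is a vertex if and only if
    $\sigma(i_{j-1},j)=-\sigma(i_j,j)$ for $j=2,\dots,D$. If a vertex $I'$ arises
    from the vertex $I$ by exchanging one of its sites for a site $i$ in gap $j$,
    then $I$ and $I'$ are adjacent, and the edge from $I$ to $I'$ is improving if
    $\eps_j\,\sigma(i,j)=1$ and worsening otherwise.
\end{cor}
\begin{proof}
    The basic solution for $I$ is the first row of $A_I^{-1}$. By
    Lemma~\ref{lem:signs}(b), its entries are nonzero, the first one has sign
    $\sigma(i_1,1)=1$, and the entries $j-1$ and $j$ have the same sign if and
    only if $\sigma(i_{j-1},j)=-\sigma(i_j,j)$. The number in
    Lemma~\ref{lem:signs}(a) is the reduced cost of $y_i$.
\end{proof}

In particular, if $R(\sigma)$ is nonempty, then it is a simple polytope of
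dimension $|S|-D$ with at most $|S|$ facets.

\section{Particles in small dimension}\label{sec:dim}

Fix $d\ge2$ and $n>2d$, and put $k:=\lfloor d/2\rfloor$. We work with
$Q(\sigma)$ for $D=d$ and the $n-1$ sites
\[
    S \ := \ \{\lambda,\lambda+1,\dots,2d\}\,,\qquad \lambda:=2d-n+2\le1\,.
\]
For $t\ge1$ we define a coloring of the integers by
\[
    s_t(i) \ := \
    \begin{cases}
        (-1)^i & \text{if $t$ is odd,}\\
        (-1)^{\lfloor i/2\rfloor} & \text{if $t$ is even.}
    \end{cases}
\]
We need three properties, all of which are checked modulo $4$.
\begin{enumerate}
    \item[(C1)] Any four consecutive integers contain two of each $s_t$-color.
    \item[(C2)] Along each color class of $s_t$, the colors $s_{t+1}$ alternate.
    \item[(C3)] If $i$ is odd, then $s_t(i)\ne s_t(i+1)$ for all $t$.
\end{enumerate}
The sign array has these colorings in its odd columns, and its even columns are
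positive up to one entry:
\[
    \sigma(i,2t-1) \ := \ s_t(i)\,,\qquad
    \sigma(i,2t-2) \ := \
    \begin{cases}
        -1 & \text{if } i=4t-1,\\
        +1 & \text{otherwise.}
    \end{cases}
\]

There are $k$ particles, and each of them occupies two sites.

\begin{defn}
    Let $1\le t\le k$. A \Def{position} of particle $t$ is a pair of sites
    $(p,q)$ with $p<q\le4t$ such that either $p$ and $q$ are consecutive in a
    color class of $s_t$, or $(p,q)$ is the \Def{turning position} $(4t-1,4t)$. A
    \Def{configuration} consists of positions $(p_t,q_t)$ for $t=1,\dots,k$ with
    $q_t<p_{t+1}$ for all $t<k$. If $d$ is odd, it contains in addition one
    \Def{final site} $z\in\{4k+1,4k+2\}$.
\end{defn}

By (C3), the sites $4t-1$ and $4t$ have different $s_t$-colors. Hence every site
$p<4t$ is the left end of exactly one position of particle $t$, and the turning
position is the only one with left end $4t-1$. We view a configuration as a set
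of $d$ sites, so that $i_{2t-1}=p_t$ and $i_{2t}=q_t$.

\begin{lem}\label{lem:vertex}
    Every configuration is a vertex of $Q(\sigma)$.
\end{lem}
\begin{proof}
    We first show that $\eps_{2t}=1$ for $t=0,\dots,k$. Let $\eps_{2t-2}=1$ and
    write $(p,q)$ for the position of particle $t$. Since $q\le4t$, we have
    $\sigma(q,2t)=1$. If $(p,q)$ is not the turning position, then
    $\eps_{2t-1}=-s_t(p)$ and $\eps_{2t}=s_t(p)s_t(q)=1$. For the turning
    position, $\eps_{2t-1}=s_t(p)$ and $\eps_{2t}=-s_t(p)s_t(q)=1$.

    Now we check the condition of Corollary~\ref{cor:primal}. For $t\le k$, a site
    $i$ in gap $2t-2$ satisfies $i<p_t\le4t-1$, so $\sigma(i,2t-2)=1$. Column $2k$
    is positive at all sites. Gap $2t-1$ is empty for the turning position, and
    otherwise its sites have color $-s_t(p_t)=\eps_{2t-1}$. If $d$ is odd, then
    gap $d$ is empty unless $z=4k+1$. In that case it consists of the site $4k+2$,
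    whose color is $-s_{k+1}(z)=\eps_d$ by (C3).
\end{proof}

The \Def{heading} of particle $t$ in a configuration is the sign $\tau_t$
defined by
\begin{equation}\label{eqn:heading}
    \tau_1 \ := \ 1\,,\qquad \tau_{t+1} \ := \ \tau_t\,s_t(p_t)\,s_{t+1}(q_t)\,.
\end{equation}
It depends only on the particles to the left of $t$. For a sign $\tau$, list the
sites $i\le4t$ of $s_t$-color $\tau$ in increasing order, followed by those of
color $-\tau$ in decreasing order. If $u_1,u_2,\dots$ is this list, then the
pairs $\{u_j,u_{j+1}\}$ are exactly the positions of particle $t$. We call this
sequence of positions the \Def{route} with heading $\tau$. It runs to the right
along one color, passes through the turning position, and runs back along the
other color.

\begin{lem}\label{lem:step}
    Let $I$ and $I'$ be configurations.
    \begin{enumerate}
        \item[\rm(i)] If $I'$ arises from $I$ by moving particle $t$ to the next
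            position on the route with heading $\tau_t$, then $I\to I'$ is an
            improving edge. Moreover, $\tau_{t+1}$ has opposite values at $I$ and
            $I'$.
        \item[\rm(ii)] If $d$ is odd, the final site of $I$ has $s_{k+1}$-color
            $\tau_{k+1}$, and $I'$ arises from $I$ by changing the final site,
            then $I\to I'$ is an improving edge.
    \end{enumerate}
\end{lem}
\begin{proof}
    Since $\sigma(p_t,2t)=\sigma(q_t,2t)=1$, comparing \eqref{eqn:signs} with
    \eqref{eqn:heading} gives
    \[
        \pi_{2t-1} \ = \ \tau_t\qquad\text{and}\qquad
        \pi_{2t} \ = \ -\tau_t\,s_t(p_t)\,.
    \]
    By Corollary~\ref{cor:primal}, giving up $p_t$ is improving if
    $s_t(p_t)=\tau_t$, and giving up $q_t$ is improving if $s_t(p_t)=-\tau_t$.
    The step from $\{u_j,u_{j+1}\}$ to $\{u_{j+1},u_{j+2}\}$ gives up $u_j$. This
    is the left end $p_t$ if $s_t(p_t)=\tau_t$ and the right end $q_t$ otherwise,
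    also at the turning position. So the step is improving. For odd $d$ we have
    $\pi_d=\tau_{k+1}$, which proves (ii).

    It remains to see that $s_t(p)s_{t+1}(q)$ differs for neighboring positions
    $(p,q)$ on a route. If neither is the turning position, then they have the
    same $s_t$-color and their right ends are consecutive in that color class, so
    (C2) applies. The neighbors of the turning position $(4t-1,4t)$ have the form
    $(p,4t-1)$ and $(p',4t)$. For the first, $s_t(p)=s_t(4t-1)$ and
    $s_{t+1}(4t-1)\ne s_{t+1}(4t)$. For the second, the right ends agree and
    $s_t(p')=s_t(4t)\ne s_t(4t-1)$.
\end{proof}

Between two steps of particle $t$ we want particle $t+1$ to run through almost
all of its route. Both ends of that route are on the left, next to particle $t$.
We stop the run early enough to leave room for the next step of particle $t$.

For $t\le k$, an integer $a$ with $\lambda-1\le a\le4t-4$, and a color $\gamma$,
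we define the \Def{resting state} $E_t(a,\gamma)$ of the particles $t,\dots,k$
recursively. Particle $t$ occupies the first two sites $p<q$ of $s_t$-color
$\gamma$ to the right of $a$. By (C1), $q\le a+4\le4t$, so this is a position.
The remaining particles are in the state $E_{t+1}(q,s_{t+1}(q))$. The state
$E_{k+1}(a,\gamma)$ is empty if $d$ is even. If $d$ is odd, it consists of the
final site of $s_{k+1}$-color $\gamma$, which is unique by (C3).

To count vertices, let $\nu_t(a)$ be the number of integer sequences
$(p_t,\dots,p_k)$ with
\[
    p_t>a\,,\qquad p_{u+1}>p_u+4 \ \text{ for } t\le u<k\,,\qquad p_k<4k\,,
\]
and let $\nu_{k+1}(a):=1$. The function $\nu_t$ is weakly decreasing and
\begin{equation}\label{eqn:nu}
    \nu_t(a) \ = \ \sum_{a<p<4t}\nu_{t+1}(p+4)\,.
\end{equation}
As in the introduction, $\delta=1$ for even $d$ and $\delta=2$ for odd $d$.

\begin{prop}\label{prop:run}
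    Let $1\le t\le k+1$ and $\lambda-1\le a,b\le4t-4$. Suppose that the particles
    $1,\dots,t-1$ are placed from left to right on sites not exceeding
    $\min(a,b)$, and let $\tau=\tau_t$. Then there is a monotone path from
    $E_t(a,\tau)$ to $E_t(b,-\tau)$ that keeps these particles in place and has
    at least $\delta\,\nu_t(\max(a,b))$ vertices.
\end{prop}
\begin{proof}
    We use downward induction on $t$. For $t=k+1$, the path is a single vertex if
    $d$ is even, and it is the edge of Lemma~\ref{lem:step}(ii) if $d$ is odd.

    Let $t\le k$. Let $\Pi_1,\dots,\Pi_h$ be the part of the route with heading
    $\tau$ that leads from the position of particle $t$ in $E_t(a,\tau)$ to its
    position in $E_t(b,-\tau)$. All these positions lie to the right of
    $\min(a,b)$. Let $q^{(j)}$ be the right end of $\Pi_j$, and let $\theta_j$ be
    the value of $\tau_{t+1}$ when particle $t$ is at $\Pi_j$. By
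    \eqref{eqn:heading} and Lemma~\ref{lem:step}(i),
    \begin{equation}\label{eqn:theta}
        \theta_1=s_{t+1}(q^{(1)})\,,\qquad \theta_{j+1}=-\theta_j\,,\qquad
        -\theta_h=s_{t+1}(q^{(h)})\,.
    \end{equation}
    Put $a_0:=q^{(1)}$, $a_h:=q^{(h)}$, and $a_j:=\max(q^{(j)},q^{(j+1)})$ for
    $0<j<h$. Then $q^{(j)}\le a_{j-1},a_j\le4t$. By induction, there is a
    monotone path $\Gamma_j$ from $E_{t+1}(a_{j-1},\theta_j)$ to
    $E_{t+1}(a_j,-\theta_j)$ during which particle $t$ stays at $\Pi_j$.

    By \eqref{eqn:theta}, $\Gamma_1$ starts at $E_t(a,\tau)$ and $\Gamma_h$ ends
    at $E_t(b,-\tau)$. For $j<h$, the last vertex of $\Gamma_j$ and the first
    vertex of $\Gamma_{j+1}$ differ only in the position of particle $t$. By
    Lemma~\ref{lem:step}(i), they are joined by an improving edge. Hence
    $\Gamma_1,\dots,\Gamma_h$ concatenate to a monotone path.

    Every site $p$ with $\max(a,b)<p<4t$ is the left end of some $\Pi_j$. We
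    claim that $a_{j-1},a_j\le p+4$ for this $j$. Both numbers are right ends of
    $\Pi_j$ or of its neighbors on the route. If none of these is the turning
    position, then the right ends are at most the second site of the color of $p$
    after $p$, and (C1) gives the claim. Otherwise $q^{(j)}\ge4t-1$. Since
    $q^{(j)}\le p+3$, we get $4t\le p+4$, and the claim follows again. Thus
    $\Gamma_j$ has at least $\delta\,\nu_{t+1}(p+4)$ vertices, and
    \eqref{eqn:nu} completes the proof.
\end{proof}

\begin{example}
    For $d=4$ and $n=9$ the sites are $1,\dots,8$. The route of the first
    particle is $24,34,13$, and the route of the second particle ends in
    $58,78,67$ or starts with $67,78,58$ around its turning position. The path of
    Proposition~\ref{prop:run} for $t=1$ and $a=b=0$ is
    \[
        24|58,\ \ 24|78,\ \ 24|67,\ \ 34|67,\ \ 34|78,\ \ 34|58,\ \
        13|58,\ \ 13|78,\ \ 13|67\,.
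    \]
    In this small case the two particles use different sites. For large $n$, all
    but a bounded number of sites are used by both.
\end{example}

\begin{thm}\label{thm:dim}
    Let $d\ge2$ and $n>2d$. Put $\delta=1$ if $d$ is even and $\delta=2$ if $d$
    is odd. Then
    \[
        M(d,n) \ \ge \ \delta\binom{n-2d+2}{\lfloor d/2\rfloor}\,.
    \]
\end{thm}
\begin{proof}
    Proposition~\ref{prop:run} with $t=1$ and $a=b=\lambda-1$ gives a monotone
    path on $Q(\sigma)$ with at least $\delta\,\nu_1(\lambda-1)$ vertices. The
    substitution $p_t\mapsto p_t-4(t-1)$ turns the sequences counted by
    $\nu_1(\lambda-1)$ into the strictly increasing sequences of length $k$ in
    $\{\lambda,\dots,3\}$, a set with $n-2d+2$ elements. Since $|S|=n-1$, the
    remark after Corollary~\ref{cor:primal} finishes the proof.
\end{proof}

\section{Particles in small corank}\label{sec:corank}

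Fix $r\ge2$ and $n\ge16r$. We now work with $R(\sigma)$ for $D=r$ and
$S=\{0,\dots,n-1\}$. This is a polytope of dimension $n-r$. Let
$\beta_0(i),\beta_1(i),\beta_2(i)$ be the last three binary digits of $i$, where
$\beta_0(i)$ is the parity. We define colorings by
\[
    b_0(i) \ := \ b_1(i) \ := \ 1\qquad\text{and}\qquad
    b_t(i) \ := \ (-1)^{\beta_{(t-2)\bmod3}(i)} \quad\text{for } t\ge2\,,
\]
and we put $\sigma(i,t):=b_t(i)$ for $0\le t\le r$. We call
$\{8\gamma,\dots,8\gamma+7\}$ the \Def{block} $\gamma$. For $t\ge2$, every block
contains exactly one site for each value of $(b_t,b_{t+1},b_{t+2})$.

There are $r$ particles, and particle $t$ occupies a single site $i_t$. Given
$i_1,\dots,i_{t-1}$, we call a site $i$ \Def{admissible} for particle $t\ge2$ if
$i>i_{t-1}$ and $b_t(i)=-b_t(i_{t-1})$. By Corollary~\ref{cor:dual}, the
vertices of $R(\sigma)$ are the sequences $(i_1,\dots,i_r)$ in which
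$i_2,\dots,i_r$ are admissible. The \Def{key} of a site $i$ for particle $t$ is
$\kappa_t(i):=\eps_{t-1}\,b_{t-1}(i)$. It depends only on $i$ and on
$i_1,\dots,i_{t-1}$, and \eqref{eqn:signs} gives
\begin{equation}\label{eqn:key}
    \kappa_1(i)=1\,,\qquad \kappa_2(i)=-1\,,\qquad
    \kappa_{t+1}(i) \ = \ -\kappa_t(i_t)\,b_t(i_t)\,b_t(i)\,.
\end{equation}

\begin{lem}\label{lem:key}
    Let $I$ and $I'$ be vertices that have $r-1$ sites in common. Let $t$ be the
    first particle in which they differ, and assume that $i_t<i'_t$. Then $I$ and
    $I'$ are adjacent. The objective function is larger at $I$ if
    $\kappa_t(i_t)=1$, and it is larger at $I'$ otherwise.
\end{lem}
\begin{proof}
    The vertex $I$ arises from $I'$ by exchanging a site for $i_t$, which lies in
    gap $t-1$ of $I'$. Apply Corollary~\ref{cor:dual}.
\end{proof}

The \Def{antipode} $g^*$ of a site $g$ is the next integer after $g$ whose last
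three binary digits are all different from those of $g$. It lies in the block of
$g$ or in the next one. For $t\ge2$, the \Def{train} $W_t(g)$ is the placement
\[
    (i_t,i_{t+1},\dots,i_r) \ = \ (g,g^*,g^{**},\dots)\,,
\]
and $W_{r+1}(g)$ is empty. Every entry after the first is admissible. Moreover,
$W_t(g)$ consists of the sites of $W_{t+1}(g)$ and one more site. So if we
remove the particle in front of a train, then the whole train moves up by one
particle at the cost of a single exchange.

The next observation is immediate from \eqref{eqn:key}. Let $2\le t<r$ and
$i_t=g$. We call a site $z>g$ a \Def{successor} of $g$ if $b_t(z)=b_t(g)$ and
$b_{t+1}(z)=-b_{t+1}(g)$. Then
\begin{equation}\label{eqn:succ}
    \begin{aligned}
        &\text{$g^*$ is admissible for particle $t+1$ and has key $\kappa_t(g)$, and}\\
        &\text{every successor of $g$ is admissible for particle $t+1$ and has key $-\kappa_t(g)$.}
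    \end{aligned}
\end{equation}

Particle $t$ will turn around in the block
\[
    \ell_t \ := \ \lfloor n/8\rfloor-1-2(r-t)\,.
\]
Note that $\ell_1\ge1$. If $g$ lies in a block not exceeding $\ell_t$, then all
entries of $W_t(g)$ lie in blocks not exceeding $\ell_r$, so they are sites. Let
$\mu_t(\gamma)$ be the number of integer sequences $(\gamma_t,\dots,\gamma_r)$
with
\[
    \gamma_t\ge\gamma\,,\qquad \gamma_{u+1}\ge\gamma_u+2 \ \text{ for } t\le u<r\,,
    \qquad \gamma_r<\ell_r\,,
\]
and let $\mu_{r+1}(\gamma):=1$. Then
\begin{equation}\label{eqn:mu}
    \mu_t(\gamma) \ = \ \sum_{\gamma\le\gamma'<\ell_t}\mu_{t+1}(\gamma'+2)\,.
\end{equation}

\begin{prop}\label{prop:train}
    Let $3\le t\le r$ and suppose that the particles $1,\dots,t-1$ are placed on
    admissible sites. Let $a$ and $e$ be admissible sites for particle $t$ with
    $\kappa_t(a)=-1$ and $\kappa_t(e)=1$, both in blocks below $\ell_t$. Then
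    there is a monotone path from $W_t(a)$ to $W_t(e)$ that keeps the first $t-1$
    particles in place. If the blocks of $a$ and $e$ are below $\gamma$, then the
    path has at least $4^{r-t+1}\mu_t(\gamma)$ vertices.
\end{prop}
\begin{proof}
    We use downward induction on $t$. Admissibility prescribes the color $b_t$,
    and the key of a site is determined by its color $b_{t-1}$. So the admissible
    sites with a given key form two residue classes modulo $8$, with opposite
    colors $b_{t+1}$. In increasing order, each of them is followed by a successor
    in the same or the next block.

    Let $a=g_1<\dots<g_u$ be the admissible sites with key $-1$ from $a$ up to the
    one in block $\ell_t$ with $b_{t+1}=1$. Define $e=g'_1<\dots<g'_v$ in the same
    way for the key $+1$. For a site $g$ in one of these two lists, let $g^+$ be
    the next site of its list. For the two last sites, let $g_u^+=(g'_v)^+=z$ be
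    a common successor in block $\ell_t+1$. It exists because $g_u$ and $g'_v$
    agree in the colors $b_t$ and $b_{t+1}$.

    Let $g$ be in one of the lists and put particle $t$ at $g$. If $t<r$, then
    $g^*$ and $g^+$ are admissible for particle $t+1$ and have opposite keys by
    \eqref{eqn:succ}, and their blocks are below $\ell_{t+1}$. By induction there
    is a monotone path $\Gamma_g$ that leads
    \[
        \text{from } W_t(g) \text{ to } (g,W_{t+1}(g^+)) \ \text{ if }\kappa_t(g)=-1\,,
        \qquad
        \text{from } (g,W_{t+1}(g^+)) \text{ to } W_t(g) \ \text{ if }\kappa_t(g)=1\,.
    \]
    Here we used that $W_t(g)=(g,W_{t+1}(g^*))$. If $t=r$, then these two
    placements coincide, and we let $\Gamma_g$ be this single vertex.

    We concatenate
    $\Gamma_{g_1},\dots,\Gamma_{g_u},\Gamma_{g'_v},\dots,\Gamma_{g'_1}$. The
    steps in between are
    \begin{align*}
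        (g_j,W_{t+1}(g_{j+1})) \ &\longrightarrow \ W_t(g_{j+1})\,,\\
        (g_u,W_{t+1}(z)) \ &\longrightarrow \ (g'_v,W_{t+1}(z))\,,\\
        W_t(g'_{j+1}) \ &\longrightarrow \ (g'_j,W_{t+1}(g'_{j+1}))\,.
    \end{align*}
    Each of them is a single exchange, and particle $t$ is the first one to
    change. In each step, the smaller of the two sites of particle $t$ either has
    key $-1$ and belongs to the vertex that is left, or has key $+1$ and belongs
    to the vertex that is reached. By Lemma~\ref{lem:key}, all steps are improving
    edges.

    Every block $\gamma'$ with $\gamma\le\gamma'<\ell_t$ contains four sites $g$
    from the two lists. For these, $g^*$ and $g^+$ lie in blocks below
    $\gamma'+2$, so $\Gamma_g$ has at least $4^{r-t}\mu_{t+1}(\gamma'+2)$
    vertices. The bound follows from \eqref{eqn:mu}.
\end{proof}

The first two particles behave differently because their keys are constant. The
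first one only moves to the left and the second one only to the right. When the
first particle makes a step, the second one returns to the left in the same
pivot.

\begin{thm}\label{thm:corank}
    Let $r\ge2$ and $n\ge16r$. Then
    \[
        M(n-r,n) \ \ge \ 2\cdot4^r\binom{\lfloor n/8\rfloor-r}{r}\,.
    \]
\end{thm}
\begin{proof}
    Particle $1$ visits the sites $h=8\ell_1-1,\dots,1,0$ in this order. While it
    is at $h$, particle $2$ visits the sites $g=h+1,h+3,\dots,g_h$, where $g_h$ is
    a site in block $\ell_2$ with $b_2(g_h)=-b_2(h)$ and $b_3(g_h)=b_3(h)$. All
    these sites are admissible and have key $-1$. Since $b_2$ and $b_3$ are given
    by the last two binary digits, $g+2$ is a successor of $g$.

    We start at $(h,W_2(h+1))$ with $h=8\ell_1-1$ and maintain the following
    invariant. Whenever the first two particles have just arrived at $(h,g)$, the
    others form a train $W_3(a)$, where $a$ is admissible, has key $-1$, and lies
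    in a block below $\ell_3$. For $r=2$ this is void. By \eqref{eqn:succ}, the
    invariant holds for $a=g^*$, and in particular at the start.

    From $(h,g,W_3(a))$ we follow the path of Proposition~\ref{prop:train} to
    $(h,g,W_3(g+2))$. For $r=2$ we stay where we are. If $g<g_h$, the next step
    is
    \[
        (h,g,W_3(g+2)) \ \longrightarrow \ (h,W_2(g+2))\,.
    \]
    It is an improving edge by Lemma~\ref{lem:key} because $\kappa_2(g)=-1$, and
    the invariant holds again with $a=(g+2)^*$. If $g=g_h$ and $h>0$, the next
    step is
    \[
        (h,g_h,W_3(g_h+2)) \ \longrightarrow \ (h-1,h,W_3(g_h+2))\,.
    \]
    The new sequence is a vertex because $b_2(h)=-b_2(h-1)$ and
    $b_3(g_h+2)=-b_3(g_h)=-b_3(h)$. The step exchanges $g_h$ for $h-1$, and it is
    improving because $\kappa_1(h-1)=1$. At the new vertex, $g_h+2$ has key
    $b_2(h)\,b_2(g_h+2)=-1$ by \eqref{eqn:key}, and its block is at most
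    $\ell_2+1$. So the invariant holds again. This defines a monotone path on
    $R(\sigma)$.

    Let $0\le\gamma_1<\ell_1$ and $\gamma_1+2\le\gamma_2<\ell_2$. The path visits
    $8\cdot4$ pairs $(h,g)$ with $h$ in block $\gamma_1$ and $g$ in block
    $\gamma_2$. For these pairs $g\ne h+1$, so $a=g^*$, and the path spends at
    least $4^{r-2}\mu_3(\gamma_2+2)$ vertices there. By \eqref{eqn:mu}, the total
    is at least $8\cdot4^{r-1}\mu_1(0)$. Finally, the substitution
    $\gamma_t\mapsto\gamma_t-(t-1)$ shows that
    \[
        \mu_1(0) \ = \ \binom{\ell_r-r+1}{r} \ = \ \binom{\lfloor n/8\rfloor-r}{r}\,.
        \qedhere
    \]
\end{proof}

\section{The general bound and shadow paths}\label{sec:general}

We now combine the two constructions.

\begin{thm}\label{thm:main}
    There is an absolute constant $C$ such that for all $n>d\ge1$ and
    $m=\min(d,n-d)$
    \[
        e^{-Cm^2/n}\,U(d,n) \ \le \ M(d,n) \ \le \ U(d,n)\,.
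    \]
    In particular, $M(d,n)/U(d,n)\to1$ as $n\to\infty$ if $d$ is fixed, if $n-d$
    is fixed, and more generally if $m=o(\sqrt n)$.
\end{thm}
\begin{proof}
    The upper bound is the Upper Bound Theorem. If $m=1$, then a segment or a
    simplex gives equality. If $m>n/100$, then the lower bound holds with
    $C=10^4$ simply because $U(d,n)\le2^n$. So let $2\le m\le n/100$, and put
    $k=\lfloor d/2\rfloor$. We use that $1-x\ge e^{-2x}$ for $0\le x\le\frac12$.

    Suppose that $m=d$. For even $d$ we have $U(d,n)\le\binom{n-k+1}{k}$, and for
    odd $d$ we have $U(d,n)=2\binom{n-k-1}{k}$. In both cases
    $U(d,n)\le\delta\,n^k/k!$. By Theorem~\ref{thm:dim},
    $M(d,n)\ge\delta\,(n-3d)^k/k!$. Hence
    \[
        \frac{M(d,n)}{U(d,n)} \ \ge \ \Bigl(1-\frac{3d}{n}\Bigr)^{k} \ \ge \ e^{-6d^2/n}\,.
    \]

    Suppose that $m=r=n-d$. For both parities of $d$,
    \[
        U(d,n) \ \le \ 2\binom{k+r}{r} \ \le \ \frac{2}{r!}\Bigl(\frac{n+r}{2}\Bigr)^{r}\,.
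    \]
    By Theorem~\ref{thm:corank},
    \[
        M(d,n) \ \ge \ \frac{2\cdot4^r}{r!}\Bigl(\frac n8-2r\Bigr)^{r}
        \ = \ \frac{2}{r!}\Bigl(\frac{n-16r}{2}\Bigr)^{r}\,.
    \]
    The ratio is at least $(1-17r/n)^r\ge e^{-34r^2/n}$.
\end{proof}

The proof shows that $C=34$ works whenever $m\le n/100$. Since no polytope has
more than $U(d,n)$ vertices, the theorem also says that for $m=o(\sqrt n)$ our
paths visit all but a vanishing fraction of the vertices of the polytopes that
carry them.

Every monotone path extends to an arborescence, and hence it is followed by some
memory-less pivot rule in the sense of~\cite{PivPoly}. It is natural to ask
whether the max-slope rules studied in~\cite{BLS} can be this bad. Started at
the vertex that maximizes its weight $w$, a max-slope rule is the shadow vertex
rule. It then visits only vertices that maximize $w-\theta c$ for some
$\theta\in\R$. A standard duality argument shows that in small corank such
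\Def{shadow paths} are far from extremal.

\begin{prop}\label{prop:shadow}
    Let $P$ be a simple polytope with $n$ facets and corank $r$, let $c$ be
    constant on no edge of $P$, and let $w$ be generic. Then at most
    $U(r+1,n+1)+1$ vertices of $P$ maximize $w-\theta c$ for some $\theta\in\R$.
\end{prop}
\begin{proof}
    Write $P=\{y\in\R^n_{\ge0}:y^tB=b^t\}$, where $B\in\R^{n\times r}$ has rank
    $r$. The number of vertices in question is one more than the number of values
    $\theta$ for which an edge is optimal. Fix such a value. A point in the
    relative interior of the optimal edge has $r+1$ positive coordinates. By
    complementary slackness, there is $z\in\R^r$ with $Bz+\theta c\ge w$ and
    equality in these coordinates. The corresponding rows of $(B,c)$ are linearly
    independent because $c$ is not constant on the edge. Thus $(z,\theta)$ is a
    vertex of the polyhedron $\{(z,\theta):Bz+\theta c\ge w\}\subseteq\R^{r+1}$.
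    This polyhedron is full-dimensional because $P$ is bounded. After truncating
    it by one more inequality, the Upper Bound Theorem shows that it has at most
    $U(r+1,n+1)$ vertices.
\end{proof}

For fixed $r$, shadow paths therefore have $O(n^{\lceil r/2\rceil})$ vertices,
while the paths of Theorem~\ref{thm:corank} have $(1-o(1))\,2^{1-r}n^r/r!$. In
fixed dimension, shadow paths have the same order of magnitude as
$U(d,n)$ by~\cite{AZ}, and we do not know their leading constant.

We close with the two questions that we consider most interesting. First, what
is the largest height of a max-slope arborescence, when the starting vertex need
not maximize $w$? Second, is $\log M(d,2d)$ asymptotic to $\log U(d,2d)$? Each
of our particles wastes a bounded number of sites. This is harmless when the
particles are far apart, but it costs an exponential factor when they fill a
constant fraction of the line.

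\begin{thebibliography}{99}

\bibitem{AGK}
X.~Allamigeon, S.~Gaubert, and R.~D. Katz, \emph{The number of extreme points
of tropical polyhedra}, J. Combin. Theory Ser. A 118 (2011), 162--189.

\bibitem{AZ}
N.~Amenta and G.~M. Ziegler, \emph{Deformed products and maximal shadows of
polytopes}, in Advances in Discrete and Computational Geometry, Contemp. Math.
223, Amer. Math. Soc., 1999, 57--90.

\bibitem{PivPoly}
A.~E. Black, J.~A. De~Loera, N.~L\"utjeharms, and R.~Sanyal, \emph{The
polyhedral geometry of pivot rules and monotone paths}, SIAM J. Appl. Algebra
Geom. 7 (2023), 623--650.

\bibitem{BLS}
A.~E. Black, N.~L\"utjeharms, and R.~Sanyal, \emph{From linear programming to
colliding particles}, arXiv:2405.08506 (2024).

\bibitem{CW}
Y.~Chen and A.~Wiebe, \emph{Non-realizability of 4091 topological prismatoids},
arXiv:2611.38348 (2026).

\bibitem{GSTVW}
B.~G\"artner, J.~Solymosi, F.~Tschirschnitz, P.~Valtr, and E.~Welzl, \emph{One
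line and $n$ points}, Random Structures Algorithms 23 (2003), 453--471.

\bibitem{Klee}
V.~Klee, \emph{Heights of convex polytopes}, J. Math. Anal. Appl. 11 (1965),
176--190.

\bibitem{KM}
V.~Klee and G.~J. Minty, \emph{How good is the simplex algorithm?}, in
Inequalities III, Academic Press, 1972, 159--175.

\bibitem{LW}
J.~Lawrence and L.~Weinberg, \emph{Unions of oriented matroids}, Linear Algebra
Appl. 41 (1981), 183--200.

\bibitem{McMullen}
P.~McMullen, \emph{The maximum numbers of faces of a convex polytope},
Mathematika 17 (1970), 179--184.

\bibitem{Padrol}
A.~Padrol, \emph{Many neighborly polytopes and oriented matroids}, Discrete
Comput. Geom. 50 (2013), 865--902.

\bibitem{Pfeifle}
J.~Pfeifle, \emph{Long monotone paths on simple 4-polytopes}, Israel J. Math.
150 (2005), 333--355.

\bibitem{PZ}
J.~Pfeifle and G.~M. Ziegler, \emph{On the monotone upper bound problem},
Experiment. Math. 13 (2004), 1--11.

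\bibitem{RA}
J.~L. Ram\'irez Alfons\'in, \emph{Lawrence oriented matroids and a problem of
McMullen on projective equivalences of polytopes}, European J. Combin. 22
(2001), 723--731.

\end{thebibliography}

\end{document}
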